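\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\epsilon}
\newcommand{\px}{\partial_x}
\newcommand{\pt}{\partial_t}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Long wavelength limit: a short proof]{A short proof of the long wavelength limit\\ for the quantum Euler-Poisson equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Liu and Pu on the Korteweg-de Vries limit of the quantum Euler-Poisson equation, with the same norm and the same time interval of order $\e^{-3/2}$. The proof consists of one linear energy identity and one contraction argument. It also constructs the solution, uses only three profiles, and allows initial remainders of size $\delta\e^{-3/2}$. The Burgers case $H=2$ is included.
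\end{abstract}

\maketitle

\section{Introduction}

We study a one-dimensional plasma of cold classical ions and massless quantum electrons. In nondimensional variables, the model of Haas, Garcia, Goedert and Manfredi \cite{HGGM} reads
\begin{equation}\label{qep}
\begin{cases}
\pt n_i+\px(n_iu_i)=0,\\
\pt u_i+u_i\px u_i+\px\phi=0,\\
\px^2\phi=n_e-n_i,\qquad
\phi=\dfrac{n_e^2-1}{2}-\dfrac{H^2}{2}\dfrac{\px^2\sqrt{n_e}}{\sqrt{n_e}},
\end{cases}
\qquad x\in\mathbb R.
\end{equation}
Here $n_i$ and $n_e$ are the ion and electron densities, $u_i$ is the ion velocity and $\phi$ is the electric potential. The fixed constant $H>0$ measures the strength of the Bohm potential. Small long waves near $(n_i,n_e,u_i)=(1,1,0)$ formally obey a Korteweg-de Vries (KdV) equation, whose dispersion vanishes at $H=2$.

For Boltzmann electrons, $n_e=e^\phi$, the KdV limit was proved by Guo and Pu \cite{GP} and by Lannes, Linares and Saut \cite{LLS}. Han-Kwan \cite{HK} obtained it from a kinetic model by a relative entropy method. For \eqref{qep} the limit is due to Liu and Pu \cite{LP}, who later treated a two-dimensional version \cite{LP2}. Theirs is the only earlier proof we know. It expands the Bohm potential in the equations for the remainder, estimates the resulting terms individually, and needs separate bounds for time derivatives of both densities. The existence of a local solution is assumed there.

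In this paper we prove the main theorem of \cite{LP} without these computations. There are three steps. First, we regard $\phi$ as a smooth function of $n_e$ in a Banach algebra. Apart from a Taylor bound, all we need is that its derivative at the approximate solution is a positive symmetric operator $A$ of second order with almost constant coefficients. Second, we measure the remainders $N$ and $U$ of $n_i$ and $u_i$ by
\begin{equation}\label{energy0}
\int \frac{N^2}{\bar n_i}+\e\int(\px U)^2+\int UA^{-1}U,
\end{equation}
where $\bar n_i$ is the approximate ion density. In the time derivative of \eqref{energy0}, the singular terms add up to the Poisson equation and vanish. The same computation works for every order of differentiation. Since the weights are known functions and operators, no uniform bound on a time derivative of the remainder is needed. Third, the nonlinear terms carry a factor $\e^{3/2}$. A single contraction on the whole time interval therefore gives existence, uniqueness and the uniform bound together.

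The expansion, the norm and the statement come from \cite{LP}, which follows \cite{GP}. The energy \eqref{energy0} is adapted from \cite{LLS}, where the density is weighted by its reciprocal and the velocity by $-\e\Delta+e^{\e\phi}$. We replace $e^{\e\phi}$ by $A^{-1}$ and evaluate the weights on the approximate solution. The symmetry of $A$ reflects the well-known variational origin of the Bohm potential; see for instance \cite{GLT}. Treating the nonlinearity in the error equation as a small source is customary for modulation equations \cite{KSM}. Combining a bound in a high norm with contraction in a low norm is the classical scheme of \cite{Kato,Majda}. No estimate from \cite{LP} or \cite{LLS} is used. Beyond elementary facts on Sobolev spaces, the proof quotes only the solvability of a linear transport equation.

Section 2 recalls the expansion and states the result, Theorem \ref{main}. Section 3 contains the linear estimate, and Section 4 the contraction argument.

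\section{Formal expansion and main result}

\subsection{Formal KdV expansion}
Set
\[
\kappa=H^2/4,\qquad \mu=(1-\kappa)/2,\qquad D=\e^{1/2}\px,\qquad 0<\e\le1 .
\]
In the Gardner-Morikawa variables $\e^{1/2}(x-t)$ and $\e^{3/2}t$, again called $x$ and $t$, system \eqref{qep} becomes
\begin{equation}\label{ep}
\begin{cases}
\e\pt n_i+\px\big((u_i-1)n_i\big)=0,\\
\e\pt u_i+(u_i-1)\px u_i+\px\cP(n_e)=0,\\
n_i=\cN(n_e),
\end{cases}
\end{equation}
where
\begin{equation}\label{P}
\cP(m)=\frac{m^2-1}{2}-\kappa\Big(\frac{D^2m}{m}-\frac{(Dm)^2}{2m^2}\Big),
\qquad \cN(m)=m-D^2\cP(m).
\end{equation}
Expand $(n_i,n_e,u_i)$ formally as $(1,1,0)+\sum_{k\ge1}\e^k(n_i^{(k)},n_e^{(k)},u_i^{(k)})$, and let $\phi^{(k)}$ be the coefficient of $\e^k$ in $\cP(n_e)$. The terms of order $\e^k$ in \eqref{ep} form the system
\[
(\mathcal S_{k-1})\quad
\begin{cases}
\pt n_i^{(k-1)}+\px\big(u_i^{(k)}-n_i^{(k)}+\sum_{j=1}^{k-1}n_i^{(j)}u_i^{(k-j)}\big)=0,\\[2pt]
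\pt u_i^{(k-1)}+\px\big(\phi^{(k)}-u_i^{(k)}+\frac12\sum_{j=1}^{k-1}u_i^{(j)}u_i^{(k-j)}\big)=0,\\[2pt]
n_e^{(k)}-n_i^{(k)}=\px^2\phi^{(k-1)},
\end{cases}
\]
in which terms with index $0$ are omitted. Write $a=n_i^{(1)}$ and $b=n_i^{(2)}$. For decaying profiles, $(\mathcal S_0)$--$(\mathcal S_2)$ amount to the relations
\begin{equation}\label{rel}
\begin{aligned}
n_e^{(1)}&=a,& u_i^{(1)}&=a,\\
n_e^{(2)}&=b+a_{xx},& u_i^{(2)}&=b+\mu a_{xx},\\
n_e^{(3)}&=n_i^{(3)}+\px^2\phi^{(2)},\qquad& u_i^{(3)}&=n_i^{(3)}+\mu b_{xx}-\mu aa_{xx}-G,
\end{aligned}
\end{equation}
together with the quantum KdV equation and its linearization,
\begin{equation}\label{kdv}
a_t+2aa_x+\mu a_{xxx}=0,\qquad b_t+2(ab)_x+\mu b_{xxx}=G_x .
\end{equation}
Here $-2G=(3\mu^2-\kappa^2)a_{xxxx}+(2+\kappa)aa_{xx}+\frac32\kappa a_x^2$. As in \cite{LP}, the profiles are part of the hypotheses.

\begin{assumption}\label{ass}
For $k=1,2,3$, the profiles $(n_i^{(k)},n_e^{(k)},u_i^{(k)})$ belong to $C^1([0,\tau];H^{10})$ and satisfy $(\mathcal S_0)$--$(\mathcal S_2)$. The fourth profile is any element of $C([0,\tau];H^6)$.
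\end{assumption}

The profiles of \cite{LP} satisfy this assumption. For sufficiently regular data, \eqref{kdv} can be solved on any interval $[0,\tau]$ if $H\ne2$ (see \cite{BS} for the KdV equation). If $H=2$, it can be solved for any $\tau$ smaller than the lifespan of the smooth Burgers solution $a$.

\subsection{Main result}
From now on, the constants $C$ and those in $O(\cdot)$ depend only on $H$, $\tau$ and the profiles, and $\e$ is small in terms of these. The remainder $(N_i,N_e,U_i)$ is defined by
\begin{equation}\label{cut}
(n_i,n_e,u_i)=(1,1,0)+\sum_{k=1}^4\e^k\big(n_i^{(k)},n_e^{(k)},u_i^{(k)}\big)+\e^3(N_i,N_e,U_i).
\end{equation}
It is easier to work with an approximation that solves the Poisson equation exactly. Put
\[
\bar n_e=1+\sum_{k=1}^3\e^kn_e^{(k)},\qquad \bar u=\sum_{k=1}^3\e^ku_i^{(k)},\qquad \bar n_i=\cN(\bar n_e).
\]
These functions, and $\cP(\bar n_e)$, depend smoothly on $\e$ near $0$. Hence Taylor's formula and $(\mathcal S_0)$--$(\mathcal S_2)$ give $\bar n_i=1+\sum_{k=1}^3\e^kn_i^{(k)}+O(\e^4)$ in $C^1([0,\tau];H^6)$, and
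\begin{equation}\label{res}
\begin{aligned}
\e\pt\bar n_i+\px\big((\bar u-1)\bar n_i\big)&=-\e^4f_0,\\
\e\pt\bar u+(\bar u-1)\px\bar u+\px\cP(\bar n_e)&=-\e^4g_0,
\end{aligned}
\end{equation}
with $f_0,g_0=O(1)$ in $C([0,\tau];H^3)$. Differentiating \eqref{P}, we find that $A=\cP'(\bar n_e)$ is the symmetric operator
\begin{equation}\label{A}
AR=\alpha R-D(\beta DR),\qquad
\alpha=\bar n_e+\kappa\Big(\frac{D^2\bar n_e}{\bar n_e^2}-\frac{(D\bar n_e)^2}{\bar n_e^3}\Big),\qquad \beta=\frac{\kappa}{\bar n_e}.
\end{equation}
All the coefficients are almost constant:
\begin{equation}\label{coef}
\bar n_i-1,\ \ \bar n_e-1,\ \ \bar u,\ \ \alpha-1,\ \ \beta-\kappa\ =\ O(\e)\quad\text{in } C^1([0,\tau];H^6).
\end{equation}

Define $Z=(N,R,U)$ by $(n_i,n_e,u_i)=(\bar n_i,\bar n_e,\bar u)+\e^3Z$. Then
\begin{equation}\label{same}
Z-(N_i,N_e,U_i)=O(\e)\quad\text{in }C([0,\tau];H^6).
\end{equation}
Write $\cP(n_e)=\cP(\bar n_e)+\e^3\Phi$ and subtract \eqref{res} from \eqref{ep}. We see that \eqref{ep} is equivalent to the remainder system
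\begin{subequations}\label{lin}
\begin{align}
&\e\pt N+\px\big((u-1)N+\bar n_iU\big)=\e f,\label{lin1}\\
&\e\pt U+(u-1)\px U+\bar u_xU+\px\Phi=\e g,\label{lin2}\\
&N=R-D^2\Phi,\qquad \Phi=AR+\e^{3/2}q,\label{lin3}
\end{align}
\end{subequations}
with
\begin{equation}\label{close}
u=\bar u+\e^3U,\qquad f=f_0,\qquad g=g_0,\qquad q=Q(R),
\end{equation}
where $Q(R)=\e^{-9/2}\big(\cP(\bar n_e+\e^3R)-\cP(\bar n_e)-\e^3AR\big)$.

We denote by $\|\cdot\|$ and $\ip\cdot\cdot$ the norm and inner product of $L^2(\mathbb R)$. Let $X^{s,j}$ be the space $H^{s+j}$ with the norm
\[
\|y\|_{s,j}^2=\sum_{l=0}^j\|D^ly\|_{H^s}^2 ,
\]
and let $Y^s=H^s\times X^{s,4}\times X^{s,1}$, with the norm
\[
\tn{(N,R,U)}_s=\|N\|_{H^s}+\|R\|_{s,4}+\|U\|_{s,1}.
\]
Uniformly in $\e$, the quantity $\tn{(N_i,N_e,U_i)}_2^2$ is equivalent to
\[
\|(N_i,N_e,U_i)\|_{H^2}^2+\e\|\px^3U_i\|^2+\sum_{l=1}^4\e^l\|\px^{2+l}N_e\|^2,
\]
which is the one estimated in \cite{LP}.

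\begin{theorem}\label{main}
Let $H>0$ and $\tau>0$, and let Assumption \ref{ass} hold. There exist $\e_0,\delta,C_\tau>0$ with the following property. Let $0<\e<\e_0$, and let the initial data $(n_{i0},n_{e0},u_{i0})$ have the form \eqref{cut} at $t=0$, with
\begin{equation}\label{data}
n_{i0}=\cN(n_{e0}),\qquad \tn{(N_{i0},N_{e0},U_{i0})}_2\le\delta\e^{-3/2}.
\end{equation}
Then \eqref{ep} has a unique solution with these data such that $n_e>0$ and $(n_i-1,n_e-1,u_i)\in C([0,\tau];H^2\times H^6\times H^3)$. Its remainder satisfies
\begin{equation}\label{bound}
\sup_{[0,\tau]}\tn{(N_i,N_e,U_i)}_2^2\le C_\tau\big(1+\tn{(N_{i0},N_{e0},U_{i0})}_2^2\big).
\end{equation}
\end{theorem}

The first condition in \eqref{data} is the Poisson equation at $t=0$. The second holds for small $\e$ whenever the initial remainders are bounded uniformly in $\e$, which is the setting of \cite{LP}. Thus Theorem \ref{main} contains the main theorem of that paper (Theorem 2.5 in the arXiv version). For such data, \eqref{bound} gives
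\[
\sup_{[0,\tau]}\big\|\e^{-1}(n_i-1,n_e-1,u_i)-(a,a,a)\big\|_{H^2}=O(\e),
\]
and $[0,\tau]$ corresponds to $[0,\e^{-3/2}\tau]$ in the time variable of \eqref{qep}.

\begin{remark}
In \cite{LP} the profiles are also required to solve $(\mathcal S_3)$ in Sobolev spaces. This is a real restriction on $a$. By \eqref{rel}, $u_i^{(3)}-n_i^{(3)}$ equals $-\frac{2+\kappa}{4}a_x^2$ plus the $x$-derivative of a decaying function. The difference of the first two equations of $(\mathcal S_3)$ would then force $\int a_x^2$ to be constant in time. But \eqref{kdv} gives $\frac{d}{dt}\int a_x^2=-2\int a_x^3$, which is in general not zero. Theorem \ref{main} is free of this restriction.
\end{remark}

\section{Uniform energy estimates}

In this section we treat \eqref{lin} as a linear system, in which $u,f,g,q$ are given. We assume that
\begin{equation}\label{u}
u\in L^\infty(0,\tau;H^3),\qquad \|u(t)-\bar u(t)\|_{H^3}\le\e,
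\end{equation}
so that $\|u(t)\|_{H^3}\le C\e$. The constants $C$ do not depend on $u$. We write
\[
T=\e\pt+(u-1)\px .
\]

\subsection{Basic estimates}
The following facts hold uniformly in $\e$. By Plancherel's theorem, $\|y\|_{s,j}$ is equivalent to $\|(1-D^2)^{j/2}y\|_{H^s}$, and
\begin{equation}\label{loss}
\|y\|_{H^{s+1}}\le C\e^{-1/2}\|y\|_{s,1}.
\end{equation}
By the Leibniz rule and the embedding $H^1\subset L^\infty$, the space $X^{s,j}$ is a Banach algebra for $s\ge1$, and
\begin{equation}\label{comm}
\|[\px^k,v]\px y\|\le C\|v_x\|_{H^2}\|y\|_{H^k},\qquad 0\le k\le2 .
\end{equation}

\begin{lemma}\label{elliptic}
There is $r_0>0$, independent of $\e$, such that the following holds for $s=1,2$ on the ball $B_s=\{m:\|m-1\|_{s,4}\le r_0\}$.
\begin{enumerate}
\item[(i)] Every $m\in B_s$ satisfies $m\ge1/2$. The map $\cP:B_s\to X^{s,2}$ is smooth, and its first two derivatives are bounded by $C$.
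\item[(ii)] The operator $\cN'(m)=1-D^2\cP'(m):X^{s,4}\to H^s$ is invertible, and its inverse has norm at most $C$.
\item[(iii)] $\|m_1-m_2\|_{s,4}\le C\|\cN(m_1)-\cN(m_2)\|_{H^s}$ for $m_1,m_2\in B_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r=m-1$. The norms of $r$, $Dr$ and $D^2r$ in the algebra $X^{s,2}$ are at most $\|r\|_{s,4}$. By \eqref{P}, $\cP(1+r)$ is a power series in these three elements. It has no constant term, and its coefficients and positive radius of convergence do not depend on $\e$. This proves (i) for small $r_0$.

The operator $\cN'(1)=1-D^2+\kappa D^4$ has symbol $1+\e\xi^2+\kappa\e^2\xi^4$, which is comparable to $(1+\e\xi^2)^2$. So it maps $X^{s,4}$ onto $H^s$ with a uniformly bounded inverse. By (i), $\cN'(m)$ differs from it by at most $Cr_0$ in operator norm, and so does the average of $\cN'$ over the segment from $m_2$ to $m_1$. For small $r_0$, the Neumann series inverts both operators. This gives (ii) and (iii).
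\end{proof}

The next lemma is classical; see \cite[Theorems 3.14 and 3.19]{BCD}. The identity \eqref{L2} follows by changing variables along the flow of $(u-1)/\e$.

\begin{lemma}\label{transport}
Let $j\in\{0,1,2,3\}$, $y_0\in H^j$ and $h\in L^1(0,\tau;H^j)$. The problem $Ty=h$, $y(0)=y_0$ has a unique solution $y\in C([0,\tau];H^j)$. It satisfies $\|y(t)\|_{H^j}\le K_\e\big(\|y_0\|_{H^j}+\int_0^t\|h\|_{H^j}\big)$, where $K_\e$ may depend on $\e$. Moreover, $\|y\|^2$ is absolutely continuous and
\begin{equation}\label{L2}
\e\frac{d}{dt}\|y\|^2=2\ip{Ty}{y}+\ip{u_xy}{y}.
\end{equation}
\end{lemma}

By \eqref{A} and \eqref{coef}, $A$ is a positive self-adjoint isomorphism from $H^2$ onto $L^2$. We need the analogue of \eqref{L2} with the weight $A^{-1}$.

\begin{lemma}\label{weight}
Let $W\in C([0,\tau];H^1)$ with $\pt W\in L^\infty(0,\tau;L^2)$, and let $V=A^{-1}W$. Then $\|V\|_{0,1}\le C\|W\|$, the quantity $\|DW\|^2+\ip WV$ is uniformly equivalent to $\|W\|_{0,1}^2$, and
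\begin{equation}\label{wid}
\e\frac{d}{dt}\ip WV=2\ip{TW}{V}+O(\e\|W\|^2).
\end{equation}
\end{lemma}

\begin{proof}
The quantity $\ip WV=\int\alpha V^2+\beta(DV)^2$ is equivalent to $\|V\|_{0,1}^2$. Hence $\|V\|_{0,1}\le C\|W\|$. The equivalence follows from this and from
\[
\|W\|^2=\int\alpha VW+\beta\,DV\,DW\le C\|V\|_{0,1}\|W\|_{0,1}.
\]
Let $c=u-1$. Since $A$ is symmetric,
\[
\e\frac{d}{dt}\ip WV=2\ip{TW}{V}-2\ip{cW_x}{V}-\e\int\big(\alpha_tV^2+\beta_t(DV)^2\big).
\]
Integration by parts gives $-\ip{cW_x}{V}=\ip{c_xW}{V}+\ip{AV}{cV_x}$ and
\[
2\ip{AV}{cV_x}=\int\Big(-(\alpha c)_xV^2+\beta^2(c/\beta)_x(DV)^2\Big).
\]
All first derivatives of $\alpha,\beta$, as well as $c_x$, are $O(\e)$ in $L^\infty$. This proves \eqref{wid}.
\end{proof}

\subsection{Estimates of all orders}

\begin{proposition}\label{linear}
Let $s\in\{1,2\}$, let $u$ satisfy \eqref{u}, and let $f,g,q$ be measurable in time with
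\[
\sigma:=\sup_{[0,\tau]}\big(\|f\|_{H^s}+\|g\|_{s,1}+\|q\|_{s,2}\big)<\infty .
\]
For any data $(N_0,U_0)\in H^s\times H^{s+1}$, system \eqref{lin} has a unique solution $Z=(N,R,U)$ with $(N,U)\in C([0,\tau];H^s\times H^{s+1})$ and $R(t)\in H^{s+4}$. It satisfies
\begin{equation}\label{linest}
\sup_{[0,\tau]}\tn{Z}_s\le C_0\big(\|N_0\|_{H^s}+\|U_0\|_{s,1}+\sigma\big),
\end{equation}
where $C_0\ge1$ depends only on $H$, $\tau$ and the profiles. The same holds, with the same $C_0$, on any subinterval $[0,t_*]$.
\end{proposition}

\begin{proof}
\emph{Existence and uniqueness.} By Lemma \ref{elliptic}, \eqref{lin3} is solved by
\begin{equation}\label{R}
R=\cN'(\bar n_e)^{-1}\big(N+\e^{3/2}D^2q\big),\qquad
\|R\|_{s,4}+\|\Phi\|_{s,2}\le C\big(\|N\|_{H^s}+\sigma\big).
\end{equation}
In particular $\px\Phi\in H^{s+1}$. So \eqref{lin1}--\eqref{lin2} take the form $T(N,U)=L(t)(N,U)+h(t)$, where, for fixed $\e$, $h$ is bounded in $H^s\times H^{s+1}$ and $L(t)$ is a bounded family of linear operators on that space. Lemma \ref{transport} and Picard iteration give a unique solution on $[0,\tau]$.

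\emph{The differentiated equations.} Put $S=\|N\|_{H^s}+\|U\|_{s,1}+\sigma$. We use \eqref{lin1}, \eqref{lin2}, the equation obtained by applying $D$ to \eqref{lin2}, and the $x$-derivative of $\Phi=AR+\e^{3/2}q$. They give
\begin{align*}
TN+\bar n_i\px U&=\e f-u_xN-(\px\bar n_i)U,\\
TU+\px\Phi&=\e g-\bar u_xU,\\
T(DU)+D\px\Phi&=\e Dg-D(\bar u_xU)-u_xDU,\\
\px\Phi-A\px R&=\e Dq+\alpha_xR-D(\beta_xDR).
\end{align*}
By \eqref{coef}, \eqref{u} and \eqref{R}, each right side is $O(\e S)$ in $H^s$. Fix $0\le k\le s$, write $N_k=\px^kN$, and define $R_k,U_k,\Phi_k$ likewise. Apply $\px^k$ to the four equations. The commutators are $O(\e S)$ in $L^2$, by \eqref{comm} with $y=N,U,DU,R,DR,D^2R$. Subtracting the fourth equation from the second, we obtain, in $L^2$,
\begin{equation}\label{three}
\begin{aligned}
TN_k+\bar n_i\px U_k&=O(\e S),\\
T(DU_k)+D\px\Phi_k&=O(\e S),\\
TU_k+A\px R_k&=O(\e S).
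\end{aligned}
\end{equation}

\emph{The energy identity.} Let
\[
E_k=\|\bar n_i^{-1/2}N_k\|^2+\|DU_k\|^2+\ip{U_k}{A^{-1}U_k}.
\]
Apply \eqref{L2} to $\bar n_i^{-1/2}N_k$ and to $DU_k$, and apply \eqref{wid} to $U_k$. This is legitimate, because \eqref{three} shows that $TN_k$, $T(DU_k)$ and $\pt U_k$ lie in $L^\infty(0,\tau;L^2)$. Since $u_x$ and $T(\bar n_i^{-1/2})$ are $O(\e)$ in $L^\infty$, we get
\begin{align*}
\frac\e2\frac{dE_k}{dt}
&=\ip{TN_k}{N_k/\bar n_i}+\ip{T(DU_k)}{DU_k}+\ip{TU_k}{A^{-1}U_k}+O(\e S^2)\\
&=-\ip{\px U_k}{N_k}-\ip{D\px\Phi_k}{DU_k}-\ip{\px R_k}{U_k}+O(\e S^2)\\
&=-\ip{\px U_k}{N_k+D^2\Phi_k-R_k}+O(\e S^2).
\end{align*}
The last inner product vanishes by the Poisson equation in \eqref{lin3}. By Lemma \ref{weight}, $E=\sum_{k=0}^sE_k$ is equivalent to $\|N\|_{H^s}^2+\|U\|_{s,1}^2$. Therefore $E'\le C(E+\sigma^2)$. Gronwall's inequality and \eqref{R} give \eqref{linest}.
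\end{proof}

\section{Proof of Theorem \ref{main}}

Let $Z_0=(N_0,R_0,U_0)$ be the initial value of $Z$. Let $M$ be a bound, independent of $\e$, for $\sup_{[0,\tau]}(\|f_0\|_{H^2}+\|g_0\|_{2,1})$, and set
\[
\rho=2C_0\big(\tn{Z_0}_2+M\big),\qquad \theta=\e^{3/2}\rho .
\]
By \eqref{same} and \eqref{data}, we can make $\theta$ as small as we wish by the choice of $\delta$ and $\e_0$.

Suppose that $\tn{Z}_2\le2\rho$. By \eqref{loss}, $\|\e^3U\|_{H^3}\le C\theta\e$, so $u=\bar u+\e^3U$ satisfies \eqref{u}. Also $\bar n_e+\e^3R\in B_2\subset B_1$. We have $Q(0)=0$ and $Q'(R)=\e^{-3/2}\big(\cP'(\bar n_e+\e^3R)-\cP'(\bar n_e)\big)$. Hence Lemma \ref{elliptic}(i) gives
\begin{equation}\label{Q}
\|Q(R^1)-Q(R^2)\|_{s,2}\le C\theta\|R^1-R^2\|_{s,4},\qquad s=1,2,
\end{equation}
whenever $\|R^1\|_{2,4},\|R^2\|_{2,4}\le2\rho$.

\emph{Existence.} Consider
\[
\mathcal B=\big\{Z\in C([0,\tau];Y^1):\ \tn{Z(t)}_2\le\rho\ \text{ for all }t\big\}.
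\]
By weak lower semicontinuity of the norm, $\mathcal B$ is closed in $C([0,\tau];Y^1)$. For $Z\in\mathcal B$, define $u,f,g,q$ by \eqref{close}. Let $\Gamma Z=(\hat N,\hat R,\hat U)$ be the solution of the linear system \eqref{lin} with data $(N_0,U_0)$. It belongs to $C([0,\tau];Y^1)$, by \eqref{R} and the continuity of $q$ in $X^{1,2}$. Proposition \ref{linear} with $s=2$ and \eqref{Q} give
\[
\sup_{[0,\tau]}\tn{\Gamma Z}_2\le C_0\big(\tn{Z_0}_2+M+C\theta\rho\big)\le\rho
\]
for small $\theta$. Thus $\Gamma$ maps $\mathcal B$ into itself.

Let $Z^1,Z^2\in\mathcal B$ and $W=U^1-U^2$, where superscripts label the two elements. The difference $\Gamma Z^1-\Gamma Z^2$ solves \eqref{lin} with zero data, with $u=\bar u+\e^3U^1$, and with
\[
f=-\e^2\px(W\hat N^2),\qquad g=-\e^2W\px\hat U^2,\qquad q=Q(R^1)-Q(R^2).
\]
The algebra property and \eqref{loss} give
\[
\|f\|_{H^1}+\|g\|_{1,1}\le C\e^2\big(\|W\|_{H^2}\|\hat N^2\|_{H^2}+\|W\|_{1,1}\|\hat U^2\|_{2,1}\big)\le C\theta\|W\|_{1,1}.
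\]
By Proposition \ref{linear} with $s=1$ and \eqref{Q}, for small $\theta$,
\begin{equation}\label{contr}
\sup\tn{\Gamma Z^1-\Gamma Z^2}_1\le C\theta\sup\tn{Z^1-Z^2}_1\le\tfrac12\sup\tn{Z^1-Z^2}_1 .
\end{equation}
So $\Gamma$ has a fixed point $Z\in\mathcal B$, and $(n_i,n_e,u_i)=(\bar n_i,\bar n_e,\bar u)+\e^3Z$ solves \eqref{ep} on $[0,\tau]$.

By Proposition \ref{linear}, $(n_i-1,u_i)$ is continuous in $H^2\times H^3$ and takes the prescribed initial value. Moreover, $n_e(t)$ and $n_{e0}$ lie in $B_2$, with $\cN(n_e(t))=n_i(t)$ and $\cN(n_{e0})=n_{i0}$. Lemma \ref{elliptic} then shows that $n_e\ge1/2$, that $n_e-1$ is continuous in $H^6$, and that $n_e(0)=n_{e0}$. The bound $\tn{Z(t)}_2\le\rho$, together with \eqref{same}, is \eqref{bound}.

\emph{Uniqueness.} Let $\tilde Z\in C([0,\tau];Y^2)$ come from another solution with the same data. Let $[0,t_*]$ be the largest interval on which $\tn{\tilde Z}_2\le2\rho$. On this interval $\Gamma\tilde Z$ is defined and equals $\tilde Z$, and the proof of \eqref{contr} applies to $Z^1=\tilde Z$ and $Z^2=Z$. Hence $\tilde Z=Z$ on $[0,t_*]$. In particular $\tn{\tilde Z(t_*)}_2\le\rho$, and continuity forces $t_*=\tau$. \qed

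\end{document}
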